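\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\on}{\ \text{on}\ }
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ep}{\varepsilon}

\title{Random permutations that are comparable in the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose two permutations of $n$ letters independently and uniformly. We prove
that the first lies below the second in the strong Bruhat order with probability
$n^{-b+o(1)}\exp(-2\kappa(\log n)^2)$. Here $b$ is a real constant, and
$\kappa\in[1/8,75/256]$ is the persistence exponent of the stationary Gaussian
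field on the plane with correlation function $e^{-(|u|+|v|)/2}$. The logarithm
of this probability was previously known only up to a constant factor.
\end{abstract}

\section{Introduction}

Let $\pi,\tau$ be independent uniform permutations of $\{1,\dots,n\}$. For
$0\le i,j\le n$ put
\[
\pi[i,j]=\#\{k\le i:\pi(k)\le j\},\qquad Z(i,j)=\pi[i,j]-\tau[i,j].
\]
One has $\pi\le\tau$ in the (strong) Bruhat order exactly when $Z$ is
nonnegative \cite[Theorem 2.1.5]{BB}. We study
\[
P_n=P(\pi\le\tau)=P\bigl(Z(i,j)\ge0\ \ \forall i,j\bigr).
\]
Thus the Bruhat order has $(n!)^2P_n$ intervals, and $\pi,\tau$ are comparable
with probability $2P_n-1/n!$.

The decay of $P_n$ is governed by the Ornstein--Uhlenbeck sheet, the continuous
centered Gaussian field $X$ on $\RR^2$ with
\[
E\,X_zX_{z'}=e^{-|z-z'|/2},\qquad\text{where } |(u,v)|=|u|+|v|.
\]
For a bounded set $A$ let $G(A)=-\log P(X\ge0\on A)$, and set
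\begin{equation}\label{kappa}
\kappa=\lim_{T\to\infty}T^{-2}G([0,T]^2).
\end{equation}
Lemmas \ref{lem-basic} and \ref{lem-bounds} show that the limit exists and lies
in $[1/8,75/256]$. The following is our main result.

\begin{theorem}\label{main}
There is a constant $b\in\RR$ such that, as $n\to\infty$,
\[
P_n=n^{-b+o(1)}\exp\bigl(-2\kappa(\log n)^2\bigr).
\]
In particular, $-\log P_n/(\log n)^2$ converges to $2\kappa\in[0.25,0.586]$.
\end{theorem}

We do not determine $\kappa$ or $b$ in closed form.

The starting point is the method by which Dembo, Poonen, Shao and Zeitouni
\cite{DPSZ} found the probability that a random polynomial has no real zeros.
In logarithmic coordinates their normalized polynomial is close to a stationary
Gaussian process, and Slepian's lemma gives that process a persistence exponent.
The exponent is then transferred to the original model by separating a Gaussian
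bulk from a non-Gaussian boundary.

Here is the corresponding heuristic for permutations. Put
\begin{equation}\label{coord}
\begin{gathered}
L=\log n,\qquad s(u)=\frac{e^u}{1+e^u},\qquad r(z)=L-|z|,\\
Z_z=Z(\lfloor ns(u)\rfloor,\lfloor ns(v)\rfloor),\qquad
\sigma_z^2=n\,s(u)s(-u)s(v)s(-v),
\end{gathered}
\end{equation}
where $z=(u,v)$. We call $r(z)$ the \emph{depth} of $z$. Note that
$e^{r(z)}/16\le\sigma_z^2\le e^{r(z)}$. At large depth $Z_z/(\sqrt2\sigma_z)$
resembles $X_z$, while at very negative depth $Z_z$ usually vanishes. The
constraint $Z\ge0$ is therefore felt on the tilted square $\{|z|\le L\}$, whose
area is $2L^2$. This suggests the factor $e^{-2\kappa L^2}$. The four sides of
that square correspond to the four corners of the permutation matrix, where $Z$
resembles a difference of two Poisson sheets. They produce the factor $n^{-b}$.

In \cite{DPSZ} the boundary contributes only to the error term. Here it has to
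be evaluated, and two further tools are needed. The first is a locality estimate
for $X$ conditioned to be positive, which lets us detach the boundary layer from
the bulk. The second is a Gaussian approximation with multiplicative error. Its
accuracy can be tuned to the depth, so that the total error is proportional to
the perimeter.

\subsection{Historical remarks}

Hammett and Pittel \cite{HP} proved that $c(0.708)^n\le P_n\le Cn^{-2}$, and
predicted from simulations that the decay is polynomial. Boretsky, Cornejo,
Hodges, Horn, Lesnevich and McAllister \cite{Bor} obtained a subexponential
lower bound. Christo and Michelen \cite{CM} refuted the prediction by proving
\[
P_n=\exp\bigl(-\Theta((\log n)^2)\bigr).
\]
To our knowledge this is the best earlier result. The treatment of
$\{\pi\le\tau\}$ as a two-dimensional persistence event, related to the Brownian
sheet, is theirs. We claim no novelty for that, nor for cutting the event into
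boxes with the correlation inequality of Johnson, Leader and Long \cite{JLL}.

On the Gaussian side, Cs\'aki, Khoshnevisan and Shi \cite{CKS} showed that the
Brownian sheet stays below $\ep$ on the unit square with probability
$\exp(-\Theta(\log^2\ep))$. See Li and Shao \cite{LS} for general lower tail
estimates, and Molchan \cite{Mol} for the existence of the leading constant for
Brownian sheets. The existence of the limit \eqref{kappa} is a standard
subadditivity argument.

Several devices below are borrowed. Lindeberg's method was applied to smoothed
maxima and free energies by Chatterjee \cite{Cha}. Langevin dynamics were
coupled to compare convex interface models by Funaki and Spohn \cite{FS}, and
conjugation by exponential weights goes back to Combes and Thomas \cite{CT}.
For the continuity of persistence exponents in the level, see \cite{DPSZ,FFM}.
The comparison with a slightly perturbed field in Section \ref{sec-strip}
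follows \cite[Lemmas 2.2 and 2.3]{DPSZ}.

\subsection{Statement of main theorems}

We first state the Gaussian result. Let
\[
g(x,y)=G\bigl(\{|u+v|\le x/2,\ |u-v|\le y/2\}\bigr).
\]
This tilted rectangle has area $xy/2$, and $g(x,y)=g(y,x)$.

\begin{theorem}\label{gauss}
There are constants $\alpha,\gamma\in\RR$ such that, for all large real $L$ and
all $x,y\in[(\log L)^2,2L]$,
\[
g(x,y)=\tfrac12\kappa xy+\alpha(x+y)+\gamma+O(L^{-3}).
\]
\end{theorem}

To describe the boundary layer, take two independent Poisson processes of unit
intensity on $(0,\infty)^2$, whose points we call positive and negative. Let
$N_{(u,v)}$ be the number of positive points minus the number of negative points
in $(0,e^u]\times(0,e^v]$. Put
\begin{equation}\label{fdef}
f_R(m)=-\log P\bigl(N\ge0\on\{-R\le u+v\le4R,\ |u-v|\le m\}\bigr).
\end{equation}
The next theorem reduces $\log P_n$ to this quantity, with error
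$O((\log\log n)^4)$.

\begin{theorem}\label{reduce}
Let $L=\log n$. Uniformly for $(\log L)^2\le R\le4(\log L)^2$,
\[
-\log P_n=2\kappa L^2+4f_R(L)-(16\kappa R+4\alpha)L+O(R^2).
\]
\end{theorem}

The finiteness of $b$ will follow from the next bound, in which the error is of
the order of the perimeter.

\begin{prop}\label{strip}
There is a constant $C$ such that $f_R(m)\ge4\kappa Rm-C(m+R)$ for all
$m,R\ge1$.
\end{prop}

Section \ref{sec-aux} collects auxiliary lemmas, among them the bounds on
$\kappa$. Theorem \ref{gauss} is proved in Section \ref{sec-gauss}, Theorem
\ref{reduce} in Section \ref{sec-reduce}, and Proposition \ref{strip} in Section
\ref{sec-strip}. Theorem \ref{main} is deduced in Section \ref{sec-main}.

\section{Auxiliary lemmas}\label{sec-aux}

The letters $c,C$ denote positive absolute constants, and $n$ is large.
Distances in the plane refer to the norm $|u|+|v|$. Unit squares have sides
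parallel to the axes.

Slepian's lemma \cite{Adl} says that if two centered Gaussian vectors have the
same variances, then the one with larger covariances is more likely to lie above
any given vector of levels. As $X$ has positive covariances, any two events of
the form $\{X_z\ge\theta_z\ \forall z\in A\}$ are positively correlated. In
particular,
\begin{equation}\label{subadd}
G(A)\le G(A\cup A')\le G(A)+G(A').
\end{equation}
By continuity, $X\ge2$ on a small square with positive probability. By positive
correlation the same holds on a unit square. Hence $G(A)\le Ck$ whenever $k$
unit squares cover $A$.

\begin{lemma}\label{lem-basic}
a) The limit \eqref{kappa} exists. Every rectangle $A$, of any orientation,
satisfies $G(A)\ge\kappa\,{\rm area}(A)$, and $g(x,x)/x^2\to\kappa/2$ as
$x\to\infty$.

b) Suppose that each of $A_1,\dots,A_k$ lies in a unit square, and let
$\Phi(\theta)=-\log P(X\ge\theta_i\on A_i\ \forall i)$. Then
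$|\Phi(\theta)-\Phi(\theta')|\le C\sum_i|\theta_i-\theta_i'|$ for
$\theta,\theta'\in[-1,1]^k$.
\end{lemma}

\begin{proof}
a) Covering $[0,T]^2$ by translates of $A$ and using \eqref{subadd} gives
$\limsup T^{-2}G([0,T]^2)\le G(A)/{\rm area}(A)$. This proves the first two
claims. For the third, cover a large tilted square by translates of $[0,T]^2$,
and then let $T\to\infty$.

b) The function $\Phi$ is nondecreasing in each variable, and it is convex
because Gaussian measures are log-concave. By positive correlation, raising
$\theta_i$ to $2$ increases $\Phi$ by at most $-\log P(X\ge2\on[0,1]^2)$.
Convexity then bounds the slope in $\theta_i$ on $[-1,1]$ by the same constant.
\end{proof}

We shall replace hard constraints by penalties built from
$V(t)=\log(1+e^{-t})$. This function is positive and convex, and its first three
derivatives are bounded by $1$ in absolute value. The next lemma plays the part
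that strong approximation plays in \cite{DPSZ}.

\begin{lemma}\label{lem-lind}
On $\RR^d$ let $H(x)=\sum_zV(\beta_z(x_z-\theta_z))$ and
$\|y\|=\sum_z\beta_z|y_z|$, where $\beta_z>0$. Let $\xi_1,\dots,\xi_k$ be i.i.d.
vectors, and let $\zeta_1,\dots,\zeta_k$ be i.i.d. Gaussian vectors with the same
mean and covariance. Suppose that
\[
\chi:=E\bigl[\|\xi_1\|^3e^{\|\xi_1\|}+\|\zeta_1\|^3e^{\|\zeta_1\|}\bigr]\le1.
\]
Then, for every $x$,
\[
\bigl|\log Ee^{-H(x+\sum\xi_i)}-\log Ee^{-H(x+\sum\zeta_i)}\bigr|\le3k\chi.
\]
\end{lemma}

\begin{proof}
For $l=1,2,3$, the $l$-th derivative of $H$ in the direction $y$ is bounded by
$\|y\|^l$. Hence $e^{-H(x+y)}$ differs from its quadratic Taylor polynomial at
$x$ by at most $\|y\|^3e^{\|y\|}e^{-H(x)}$. It follows that
$Ee^{-H(x+\xi_1)}$ and $Ee^{-H(x+\zeta_1)}$ differ by at most $\chi e^{-H(x)}$.
By Jensen's inequality both are at least $e^{-H(x)-1}$. So each is at most
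$1+e\chi$ times the other, for every $x$. Now replace the summands one at a
time.
\end{proof}

We turn to the discrete models. By \cite{JLL}, up-sets of the Bruhat order are
positively correlated under the uniform measure. This property passes to
products of measures. The event that $Z\ge0$ on a given set of pairs $(i,j)$ is
decreasing in $\pi$ and increasing in $\tau$, so any two such events are
positively correlated. The same is true of $N$, by Harris' inequality.

Up to sign, $Z(i,j)$ is the difference between the numbers of points of $\pi$
and of $\tau$ in any one of the four corner rectangles cut out by $(i,j)$. The
points of $\pi$ count positively at the two diagonal corners, and those of
$\tau$ count positively at the other two. For $1\le i,j\le n-1$, we say that the
\emph{site} $(i,j)$ is located at $(\log\frac i{n-i},\log\frac j{n-j})$.

\begin{lemma}\label{lem-cell}
For every unit square $A$, the probability that $Z\ge0$ at all sites located in
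$A$ is at least $c$. Likewise $P(N\ge0\on A)\ge c$.
\end{lemma}

\begin{proof}
By positive correlation it suffices to treat a square of small fixed side
$\ep_0$ that lies in a closed quadrant. Its sites form a box
$[i_0,i_1]\times[j_0,j_1]$. Let $M(i,j)=Z(i,j)/((n-i)(n-j))$. This is a
martingale in $i$ when the rows of both permutations are revealed in order, and
a martingale in $j$ when the columns are. Its variance at a site located at
$(u,v)$ is $2e^{u+v}/(n^2(n-1))$. Write $M_0=M(i_0,j_0)$. Apply Doob's
inequality first to the submartingale $i\mapsto\max_j|M(i,j)-M_0|$, and then to
the martingale $j\mapsto M(i_1,j)-M_0$. This gives
\[
E\max|M-M_0|^2\le16\,E(M(i_1,j_1)-M_0)^2\le16(e^{2\ep_0}-1)EM_0^2\le EM_0^2/16
\]
for small $\ep_0$.

Suppose that the variance of $Z(i_0,j_0)$ exceeds a large constant. Then
$P(M_0\ge(EM_0^2)^{1/2})\ge1/8$, by the central limit theorem for hypergeometric
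variables. So $M\ge0$ on the box with probability at least $1/16$.

Otherwise, consider the corner of the matrix corresponding to the quadrant. The
corner rectangles of all our sites lie in a single $i'\times j'$ rectangle with
$i',j'\le n/2$ and $i'j'\le Cn$. If, say, $i'\le j'$, then the permutation that
counts negatively avoids this rectangle with probability
$\prod_{l<i'}(1-j'/(n-l))\ge c$.

The proof for $N$ is the same, with $M=N$.
\end{proof}

The law of $N$ is invariant under translations by $(t,-t)$. Therefore $f_R$ is
nondecreasing, and
\begin{equation}\label{fsub}
f_R(m+m')\le f_R(m)+f_R(m'),\qquad f_R(m)\le CRm\qquad(m,m',R\ge1).
\end{equation}

We close the section with the numerical bounds stated in the introduction.

\begin{lemma}\label{lem-bounds}
$1/8\le\kappa\le75/256$.
\end{lemma}

\begin{proof}
Fix $w>0$, and let $\mu$ be the law of $v\mapsto X_{(0,v)}$ on $[0,w]$.

For the lower bound, restrict $v$ to a finite set. After a linear change of
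coordinates, $u\mapsto X_{(u,\cdot)}$ is an Ornstein--Uhlenbeck process with
standard Gaussian invariant law and Dirichlet form
$\frac12E|\nabla\phi|^2$. Let $p$ be the probability of the positive cone. If
$\phi$ vanishes off the cone and $E\phi^2=1$, then Jensen's inequality and the
Gaussian logarithmic Sobolev inequality give
\[
\log(1/p)\le E\phi^2\log\phi^2\le2E|\nabla\phi|^2.
\]
So the process stays in the cone for time $T$ with probability at most
$p^{T/4}$. As the finite set fills $[0,w]$, the number $p$ decreases to
$\pi^{-1}\arcsin e^{-w/2}\le e^{-w/2}$; see \cite[proof of Lemma 2.5]{DPSZ}.
Hence $G([0,T]\times[0,w])\ge Tw/8$.

For the upper bound, let $Q$ be the Euclidean norm of a vector of six
independent processes of law $\mu$. By Girsanov's formula, the law of $Q$ is
$\phi^2\mu$, where
\[
\phi(x)=c_w(x_0x_w)^{5/4}\exp\Bigl(-\frac{15}{16}\int_0^wx_v^{-2}\,dv\Bigr)
\]
on strictly positive paths and $\phi=0$ on all others. Let $x,y$ be independent
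with law $\mu$, and put $x^\theta=x\cos\theta+y\sin\theta$. By L\'evy's modulus
of continuity, $\int(x^\theta_v)^{-2}dv=\infty$ whenever $x^\theta$ has a zero.
Thus $\theta\mapsto\phi(x^\theta)$ is continuous, and it is smooth where it is
positive. The pair $(x^\theta,\partial_\theta x^\theta)$ has the law of $(x,y)$.
Hence $E(\phi(x^\theta)-\phi(x))^2\le\theta^2J$, where
\[
J=E\Bigl(\frac54\Bigl(\frac{y_0}{Q_0}+\frac{y_w}{Q_w}\Bigr)
+\frac{15}8\int_0^w\frac{y_v}{Q_v^3}\,dv\Bigr)^2
\]
and $y$ is independent of $Q$. Expansion in Laguerre polynomials gives
$EQ_0^{-3}Q_v^{-3}=\frac\pi{128}\,{}_2F_1(\frac32,\frac32;3;e^{-|v|})$.
Integrating term by term and using Gauss' summation formula,
\[
\int_\RR e^{-|v|/2}EQ_0^{-3}Q_v^{-3}\,dv
=\frac\pi{32}\,{}_2F_1\bigl(\tfrac32,\tfrac12;3;1\bigr)=\frac16.
\]
Therefore $J\le\frac{75}{128}w+O(\sqrt w)$ as $w\to\infty$.

Let $T_h$ be the transition operator of $u\mapsto X_{(u,\cdot)}$ on $L^2(\mu)$.
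Taking $\cos\theta=e^{-h/2}$ gives
$\langle\phi,T_h\phi\rangle\ge1-hJ/2-o(h)$. The compression $\widetilde T_h$ of
$T_h$ to functions supported on positive paths is positive semidefinite. So
$\langle\phi,\widetilde T_h^k\phi\rangle\ge\langle\phi,T_h\phi\rangle^k$ by
Jensen's inequality. Take $h=T/k$ and let $k\to\infty$ along powers of $2$. By
H\"older's inequality and Lemma \ref{lem-basic}a), for every $q>1$,
\[
e^{-TJ/2}\le\|\phi\|_{2q}^2\,P(X\ge0\on[0,T]\times[0,w])^{1-1/q}
\le\|\phi\|_{2q}^2\,e^{-(1-1/q)\kappa Tw}.
\]
Let $T$, $q$ and $w$ tend to infinity, in this order.
\end{proof}

\section{Proof of Theorem \ref{gauss}}\label{sec-gauss}

In this section and the next, $(\log L)^2\le R\le4(\log L)^2$ and
\[
\eta=L^{-5},\qquad\beta=L^{10},\qquad\delta=L^{-20},\qquad
\Gamma=\delta{\mathbb Z}^2\cap[-L,L]^2.
\]
We call an event \emph{negligible} if its probability is $O(e^{-L^3})$. We call
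a quantity \emph{tiny} if it is $O(L^{-k})$ for every $k$. For example,
$L^Ce^{-cR}$ is tiny.

For $A\subset[-L,L]^2$, let $\Gamma(A)$ be the set of points of $\Gamma$ within
distance $2\delta$ of $A$. Fix $\theta\in[-2\eta,2\eta]$, and for
$B\subset\Gamma$ put $H_B(x)=\sum_{z\in B}V(\beta(x_z-\theta))$. Since
$\beta\eta=L^5$,
\begin{equation}\label{soft}
\one\{x\ge\theta+\eta\on B\}-e^{-L^4}\le e^{-H_B(x)}
\le\one\{x\ge\theta-\eta\on B\}+e^{-L^4}.
\end{equation}
By Borell's inequality \cite{Adl}, outside a negligible event $X$ varies by at
most $\eta$ between points of $[-L,L]^2$ at distance at most $2\delta$. Together
with Lemma \ref{lem-basic}b) and the bound $G(A)\le CL^2$, this gives
\begin{equation}\label{softG}
-\log Ee^{-H_{\Gamma(A)}(X)}=G(A)+O(L^{-3}).
\end{equation}

The main step is the following locality estimate. It is essential that the
weight $w$ be arbitrary, since later it will encode the non-Gaussian boundary
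layer.

\begin{lemma}\label{lem-local}
Let $F,B,B'\subset\Gamma$ with ${\rm dist}(F,B')\ge R/2$, and let $w=w(X|_F)$
take values in $[0,1]$. Then, with all penalties evaluated at $X$,
\[
E\bigl[we^{-H_B-H_{B'}}\bigr]
=(1+O(L^{-3}))\,\frac{Ee^{-H_B-H_{B'}}}{Ee^{-H_B}}\,E\bigl[we^{-H_B}\bigr]
+O(e^{-L^3}).
\]
\end{lemma}

We first deduce the theorem. Let $A_1,A_2,A_3\subset[-L,L]^2$ with
${\rm dist}(A_1,A_3)\ge R$. Take $B=\Gamma(A_2)$, $F=\Gamma(A_1)\setminus B$,
$B'=\Gamma(A_3)\setminus B$ and $w=e^{-H_F}$. By \eqref{softG},
\begin{equation}\label{three}
G(A_1\cup A_2\cup A_3)-G(A_1\cup A_2)=G(A_2\cup A_3)-G(A_2)+O(L^{-3}).
\end{equation}

Now let $R=(\log L)^2$ and $M=2L-R$. Fix $y\le2L$, and put
$\varphi(x)=g(R+x,y)-g(R,y)$. Applying \eqref{three} to three adjacent tilted
rectangles of lengths $x,R,x'$ gives
\[
\varphi(x+x')=\varphi(x)+\varphi(x')+O(L^{-3})\qquad(x,x'\ge0,\ x+x'\le M).
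\]
The bounded function $e(x)=\varphi(x)-x\varphi(M)/M$ therefore satisfies
$e(x)=e(2x)/2+O(L^{-3})$ for $x\le M/2$, and $e(x)=-e(M-x)+O(L^{-3})$ for all
$x\le M$. Thus $\sup|e|\le\frac12\sup|e|+O(L^{-3})$, that is, $e=O(L^{-3})$.

The same applies in the second variable. So on $[R,2L]^2$ the function $g$ is
within $O(L^{-3})$ of the polynomial $\kappa_Lxy/2+\alpha_L(x+y)+\gamma_L$ that
agrees with it at the four vertices. For $L'\in[L,2L]$, compare the polynomials
for $L$ and $L'$ on $[L,2L]^2$. Their coefficients differ by $O(L^{-5})$,
$O(L^{-4})$ and $O(L^{-3})$, respectively. Hence the coefficients converge, at
these rates. The limit of $\kappa_L$ is $\kappa$, by Lemma \ref{lem-basic}a).
This proves Theorem \ref{gauss}.

\begin{proof}[Proof of Lemma \ref{lem-local}]
We may assume that $E[we^{-H_B}]\ge e^{-L^3}$. For $t\in[0,1]$, let $\nu_t$ and
$\nu'_t$ be the probability measures on $\RR^\Gamma$ whose densities with
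respect to the law of $X|_\Gamma$ are proportional to $we^{-H_B-tH_{B'}}$ and
$e^{-H_B-tH_{B'}}$. The $t$-derivatives of the logarithms of the two normalizing
constants are $-\nu_t(H_{B'})$ and $-\nu'_t(H_{B'})$. It thus suffices to show,
uniformly in $t$ and $z_0\in B'$, that the means of $V(\beta(x_{z_0}-\theta))$
under $\nu_t$ and $\nu_t'$ differ by a tiny amount.

Under any measure with density at most $\exp(L^{O(1)})$, the mean of $\|x\|_2^2$
is $L^{O(1)}$. This applies to $\nu_0$. By Jensen's inequality the normalizing
constant of $\nu_t$ is then at least $\exp(-L^{O(1)})$, so it applies to $\nu_t$
too. The same holds for $\nu'_t$.

The inverse covariance matrix of $X|_\Gamma$ is $\Lambda^*\Lambda$, where
$\Lambda=\Lambda_1\otimes\Lambda_1$ and
\[
(\Lambda_1x)_0=x_0,\qquad
(\Lambda_1x)_i=\frac{x_i-e^{-\delta/2}x_{i-1}}{\sqrt{1-e^{-\delta}}}\quad(i\ge1).
\]
The one-dimensional covariance matrix has row sums $O(1/\delta)$, so
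$\|\Lambda_1^{-1}\|\le C\delta^{-1/2}$. Let $\psi$ be multiplication by
$e^{-a|z-z_0|}$, with $0<a\le1$. It is a tensor product of two one-dimensional
weights. Conjugation by either weight, or by its inverse, changes $\Lambda_1$ by
an operator of norm at most $Ca\sqrt\delta$. Hence
$\psi^{\pm1}\Lambda\psi^{\mp1}=(I+K_\pm)\Lambda$ with $\|K_\pm\|\le Ca$. Fix $a$
to be a small absolute constant. Then, for every vector $d$,
\begin{equation}\label{accr}
\langle\psi^2d,\Lambda^*\Lambda d\rangle
=\langle(I+K_-)\Lambda\psi d,(I+K_+)\Lambda\psi d\rangle
\ge\tfrac12\|\Lambda\psi d\|_2^2\ge\tfrac12d_{z_0}^2.
\end{equation}
The last inequality holds because $X_{z_0}$ has variance one.

Put $U(x)=\frac12\|\Lambda x\|_2^2+H_B(x)+tH_{B'}(x)$, and consider the dynamics
\[
dx_z=-\partial_zU(x)\,ds+\sqrt2\,dW_z\qquad(z\notin F),
\]
with the coordinates in $F$ frozen. The drift is Lipschitz. Under both $\nu_t$
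and $\nu_t'$, the conditional density given $x|_F$ is proportional to $e^{-U}$.
So both measures are invariant. Run two copies, started from $\nu_t$ and
$\nu'_t$, with the same Brownian motions, and let $d(s)$ be their difference.
Then $E\|d(s)\|_2^2\le L^{O(1)}$ for all $s$.

The penalties are sums of convex functions of single coordinates. Hence, by
\eqref{accr},
\[
\frac12\frac{d}{ds}\|\psi d\|_2^2
\le-\sum_{z\notin F}\psi_z^2d_z(\Lambda^*\Lambda d)_z
\le-\frac12d_{z_0}^2+e^{-aR}\|\Lambda\|^2\|d\|_2^2.
\]
Take expectations and average over a long time interval. We find a time $s$ at
which $Ed_{z_0}(s)^2\le L^{O(1)}e^{-aR}$. At that time the two copies still have
laws $\nu_t$ and $\nu'_t$. Since $V$ is Lipschitz, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{reduce}}\label{sec-reduce}

Recall the notation \eqref{coord}. Put $m=L-100R$, and define
\[
S[x,y]=\bigl\{z:\ x\le r(z)\le y,\ \bigl||u|-|v|\bigr|\le m\bigr\},\qquad
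\cD=\{z:r(z)\ge4R\}.
\]
The set $S[-R,4R]$ consists of four tilted rectangles, one in each quadrant, and
\begin{equation}\label{away}
48R\le|u|,|v|\le L-49R\qquad\text{on }S[-R,4R].
\end{equation}

We first discard all other constraints. At a site of depth less than $-R$, one
of the corner rectangles has area at most $ne^{-R}$. The union of all such
rectangles contains $O(Le^{-R})$ points of $\pi$ and $\tau$ on average. So $Z$
vanishes at all these sites with probability $1-o(1)$. The remaining sites
outside $S[-R,4R]\cup\cD$ lie in $O(R^2)$ unit squares. By Lemma \ref{lem-cell}
and positive correlation,
\begin{equation}\label{discard}
\log P_n=\log P(Z\ge0\on S[-R,4R]\cup\cD)+O(R^2).
\end{equation}

Realize $\pi$ and $\tau$ as the rank permutations of two independent samples
$\omega,\omega'$, each of $n$ uniform points in $[0,1]^2$. Define
\begin{gather*}
\phi_z(p)=\bigl(\one\{p_1\le s(u)\}-s(u)\bigr)\bigl(\one\{p_2\le s(v)\}-s(v)\bigr),\\
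Y_z=\frac1{\sqrt2\,\sigma_z}\Bigl(\sum_{p\in\omega}\phi_z(p)-\sum_{p\in\omega'}\phi_z(p)\Bigr).
\end{gather*}
The field $Y$ is centered and has exactly the covariance of $X$.

Each quadrant corresponds to a corner of $[0,1]^2$. At that corner one sample
counts positively and the other negatively, as in Section \ref{sec-aux}. For $z$
in the quadrant, let $K_z$ be the rectangle at this corner with sides $e^{-|u|}$
and $e^{-|v|}$, and let $\lambda K_z$ be its dilation about the corner. Put
$\ep=e^{-20R}$ and
\begin{gather*}
N^\pm_z=\#\{\text{positive points in }e^{\pm\ep}K_z\}
-\#\{\text{negative points in }e^{\mp\ep}K_z\},\\
{\mathcal E}^\pm=\{N^\pm\ge0\on S[-R,R]\}.
\end{gather*}
Finally, let
\[
B=\Gamma(S[R,4R]),\qquad B'=\Gamma(\cD)\setminus B,\qquad
\Delta=G(S[3R,4R]\cup\cD)-G(S[3R,4R]).
\]

The theorem follows from three lemmas. The first replaces $Z$ by $Y$ and
$N^\pm$, the second detaches the bulk, and the third identifies the boundary
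layer.

\begin{lemma}\label{lem-approx}
Outside a negligible event, the following hold.

a) $N^-\le Z\le N^+$ on $S[-R,4R]$.

b) $|Z_z/(\sqrt2\sigma_{z'})-Y_{z'}|\le\eta$ whenever $r(z)\ge R$,
$z'\in\Gamma$ and $|z-z'|\le2\delta$.
\end{lemma}

\begin{lemma}\label{lem-factor}
For either sign, and uniformly in $|\theta|\le2\eta$,
\[
E\bigl[\one_{{\mathcal E}^\pm}e^{-H_{B\cup B'}(Y)}\bigr]
=e^{-\Delta+o(1)}E\bigl[\one_{{\mathcal E}^\pm}e^{-H_B(Y)}\bigr]+O(e^{-L^3}).
\]
\end{lemma}

\begin{lemma}\label{lem-layer}
We have
\[
P({\mathcal E}^+,\ Y\ge-3\eta\on B)\le e^{-4f_R(m)+o(1)},\qquad
P({\mathcal E}^-,\ Y\ge3\eta\on B)\ge e^{-4f_R(m)+o(1)}.
\]
\end{lemma}

Assume these for now. Both $\Delta$ and $f_R(m)$ are $O(L^2)$, so negligible
events can be ignored. By Lemma \ref{lem-approx}, the event in \eqref{discard}
contains $\{{\mathcal E}^-,\ Y\ge\eta\on B\cup B'\}$ and is contained in
$\{{\mathcal E}^+,\ Y\ge-\eta\on B\cup B'\}$. Use $\theta=2\eta$ for the first
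event and $\theta=-2\eta$ for the second. Applying in turn \eqref{soft}, Lemma
\ref{lem-factor}, \eqref{soft} again and Lemma \ref{lem-layer}, we obtain
\[
-\log P_n=4f_R(m)+\Delta+O(R^2).
\]
By \eqref{fsub}, $f_R(m)=f_R(L)+O(R^2)$.

It remains to compute $\Delta$. The sets $S[3R,4R]\cup\cD$ and $\{r\ge3R\}$
differ only within $O(R^2)$ unit squares. The four components of $S[3R,4R]$ are
at mutual distance more than $R$, so \eqref{three} applies to them with
$A_2=\emptyset$. By \eqref{subadd} and Theorem \ref{gauss},
\begin{align*}
\Delta&=g(2L-6R,2L-6R)-4g(R,2m)+O(R^2)\\
&=2\kappa L^2-16\kappa RL-4\alpha L+O(R^2).
\end{align*}
This proves Theorem \ref{reduce}. We now prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem-approx}]
a) Consider the corner $(0,0)$; the others are symmetric. The number $\pi[i,j]$
counts the points of $\omega$ in the corner rectangle whose sides are the $i$-th
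smallest first coordinate and the $j$-th smallest second coordinate. By
Bernstein's inequality, outside a negligible event the $i$-th order statistic is
$(i/n)(1+O(L^2i^{-1/2}))$ for all $i\ge e^{48R}$. By \eqref{away}, the index
$i=\lfloor ns(u)\rfloor$ is in this range, and $i/n=e^{-|u|}(1+O(e^{-48R}))$.
The same holds for $j$. The rectangle therefore lies between $e^{-\ep}K_z$ and
$e^\ep K_z$. The same is true for $\omega'$.

b) Let $\bar\pi[i,j]=\pi[i,j]-ij/n$. Write $s'=s(u')$ and $t'=s(v')$, where
$z'=(u',v')$. Let $i'$ and $j'$ count the points of $\omega$ with $p_1\le s'$
and with $p_2\le t'$, respectively. Then
\[
\sum_{p\in\omega}\phi_{z'}(p)=\bar\pi[i',j']+(i'-ns')(j'-nt')/n.
\]
Since $ns'(1-s')\ge ce^R$, outside a negligible event
$|i'-ns'|\le L^2\sqrt{ns'(1-s')}$, and likewise for $j'$. The last term in the
display is then at most $L^4\sigma_{z'}/\sqrt n$ in absolute value. Also,
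$i=\lfloor ns(u)\rfloor$ satisfies $|i-i'|\le C\delta ns'(1-s')$, and likewise
for $j=\lfloor ns(v)\rfloor$.

Up to sign, $\bar\pi[i,j]-\bar\pi[i',j]$ is the centered number of points of
$\pi$ in a rectangle of size $|i-i'|\times\min(j,n-j)$. The mean of this number
is at most $C\delta\sigma_{z'}^2$. The same holds for
$\bar\pi[i',j]-\bar\pi[i',j']$. Hypergeometric variables obey the Chernoff
bounds of the binomial \cite{Hoe}. So outside a negligible event, every
rectangle with mean count $\lambda$ has a count within $L^2\sqrt\lambda+L^4$ of
$\lambda$. Therefore
\[
|\bar\pi[i,j]-\bar\pi[i',j']|\le C(L^2\sqrt\delta\,\sigma_{z'}+L^4)=o(\eta\sigma_{z'}).
\]
Subtract the corresponding estimate for $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-factor}]
For $z$ in an open quadrant, let $J_z$ be the rectangle spanned by the
corresponding corner of $[0,1]^2$ and the point $(s(u),s(v))$. Let $\cO$ be the
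union of the $J_z$ over $z\in\Gamma(S[R+1,R+1])$. It has area $O(Le^R/n)$, and
it contains $e^\ep K_z$ for all $z\in S[-R,R]$. Condition on the sample points
in $\cO$. They determine ${\mathcal E}^\pm$. Outside a negligible event there
are at most $L^4e^R$ of them, and all estimates below are uniform over such
configurations.

\smallskip\noindent\emph{Step 1: Gaussian replacement outside $\cO$.}
The remaining points are independent and uniform on the complement of $\cO$.
Each contributes to $Y|_{B\cup B'}$ a vector $\xi$ with coordinates
$\pm\phi_z(p)/(\sqrt2\sigma_z)$. In the norm of Lemma \ref{lem-lind},
$\|\xi\|\le L^Ce^{-R/2}$ and $E\|\xi\|^2\le L^C/n$. The Gaussian counterpart of
$\xi$ contributes $O(L^Cn^{-3/2})$ to $\chi$. Hence $n\chi$ is tiny. Apply the
lemma to each sample. At the cost of a factor $1+o(1)$ in both conditional
expectations, we may replace $Y$ by $h+Y'$. Here $h$ is the conditional mean of
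$Y$, and $Y'$ is centered Gaussian with the conditional covariance of $Y$.

Since $|\phi_z|\le1$ and $\int\phi_z=0$, we have $|h_z|\le CL^4e^R/\sigma_z$ and
\[
EY'_zY'_{z'}=\frac n{\sigma_z\sigma_{z'}}\int_{[0,1]^2\setminus\cO}\phi_z\phi_{z'}
+O(n^{-1/2}).
\]
Let $W$ be white noise on $[0,1]^2$, and write
\[
X_z=\frac{\sqrt n}{\sigma_z}\int\phi_z\,dW,\qquad
X^\cO_z=\frac{\sqrt n}{\sigma_z}\int_\cO\phi_z\,dW.
\]
Covariance matrices satisfy
$\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|\le\|\Sigma_1-\Sigma_2\|^{1/2}$. So $Y'$ can be
coupled with $X-X^\cO$ in such a way that their difference is tiny outside a
negligible event. A tiny change of the field makes a tiny change in the
penalties. We may thus work with the field $h+X-X^\cO$.

\smallskip\noindent\emph{Step 2: the boundary layer as a weight.}
Let $B_2=\Gamma(S[3R,4R])$ and $B_1=B\setminus B_2$. On $B_2\cup B'$ we have
$\sigma_z\ge ce^{3R/2}$, so both $h_z$ and the variance of $X_z^\cO$ are tiny.
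There we may replace the field by $X$.

Let $F=\{z\in\Gamma:r(z)\le3R+1\}$, which contains $B_1$. We claim that for
$z\in B_1$, the variable $X^\cO_z$ is a linear function of $X|_F$, up to a
Gaussian error of tiny variance. If $|u|,|v|\ge47R$, then expanding the product
that defines $\phi_z$ gives
\begin{equation}\label{phiJ}
\|\phi_z\mp\one_{J_z}\|_{L^2}\le Ce^{-23R}\,{\rm area}(J_z)^{1/2},
\end{equation}
with a sign that depends only on the quadrant. The set $J_z\cap\cO$ is a
staircase. Listing its maximal rectangles $J_{z_1},\dots,J_{z_k}$ in order, we
have
\[
\one_{J_z\cap\cO}=\sum_l\one_{J_{z_l}}-\sum_l\one_{J_{z_l}\cap J_{z_{l+1}}}.
\]
There are $L^{O(1)}$ terms. Each is the indicator of some $J_{z''}\subset J_z$
with $z''\in\Gamma$ and $r(z'')\le R+2$. Apply \eqref{phiJ} to $z$ and to each
$z''$. Since $n\,{\rm area}(J_z)\le4\sigma_z^2$, the claim follows.

Thus, outside a negligible event, $\exp(-H_{B_1}(h+X-X^\cO))=(1+o(1))w(X|_F)$
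for some $w$ with values in $[0,1]$. Lemma \ref{lem-local} applies to
$F,B_2,B'$, and the ratio appearing there is $e^{-\Delta+o(1)}$ by
\eqref{softG}. Finally, multiply by $\one_{{\mathcal E}^\pm}$ and average over
the points in $\cO$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-layer}]
Put $k_z=6\eta e^{r(z)/2}\one\{r(z)\ge R\}$. By Lemma \ref{lem-approx}, up to
negligible events, the first event in the statement is contained in
$\{N^+\ge-k\on S[-R,4R]\}$, and the second contains
$\{N^-\ge k\on S[-R,4R]\}$.

These two events depend only on the points in a set of area
$O(Le^{4R}/n)=n^{-1+o(1)}$. On configurations with at most $n^{1/4}$ points in
that set, the law of each sample has density $1+o(1)$ with respect to a Poisson
process of intensity $n$. The other configurations are negligible under both
laws. For Poisson samples the four corners are independent. After scaling by
$\sqrt n$, each corner becomes the model \eqref{fdef}, with $r(z)$ in the role
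of $u+v$. The only difference is that the positive and negative points have
intensities $e^{\pm2\ep}$ and $e^{\mp2\ep}$. Denote these laws by $P_\pm$. It
remains to show that, on the strip in \eqref{fdef},
\begin{equation}\label{goal}
P_+(N\ge-k)\le e^{-f_R(m)+o(1)},\qquad P_-(N\ge k)\ge e^{-f_R(m)+o(1)}.
\end{equation}

Let a prime on a law indicate that further positive points are added,
independently, with intensity $C_1\eta(xy)^{-1/2}$ on
\[
\{(x,y):\ R-2\le\log xy\le4R,\ |\log(x/y)|\le m+2\}.
\]
If $z$ is in the strip and $u+v\ge R$, then the box $[u-1,u]\times[v-1,v]$
contains a square of the lattice $\frac12{\mathbb Z}^2$. In logarithmic
coordinates, that square receives on average at least $cC_1\eta e^{(u+v)/2}$ new
points, which is far more than $L^4$. For a large constant $C_1$, the new points
therefore raise $N$ by at least $k$ throughout the strip, outside a negligible
event. Hence
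\begin{equation}\label{add}
\begin{aligned}
P_+(N\ge-k)&\le P_+'(N\ge0)+O(e^{-L^3}),\\
P(N\ge0)&\le P'(N\ge k)+O(e^{-L^3}).
\end{aligned}
\end{equation}

Only a region of area $O(Le^{4R})$ affects these events. Let $(P_1,P_2)$ be
either $(P'_+,P)$ or $(P',P_-)$. On that region the intensities of $P_1$ and
$P_2$ have ratio $1+\varrho$, where $\sup|\varrho|$ is tiny and
\[
\int\varrho^2\le C(\eta^2RL+\ep^2Le^{4R})\le L^{-8}.
\]
For $q=L^3$, the $q$-th moment of $dP_1/dP_2$ under $P_2$ is
$\exp\int((1+\varrho)^q-1-q\varrho)=1+o(1)$, the integral being taken against the
intensity of $P_2$. By H\"older's inequality, $P_1(A)\le(1+o(1))P_2(A)^{1-1/q}$
for every event $A$ determined by the region. Since $f_R(m)=o(q)$, this and
\eqref{add} give \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{strip}}\label{sec-strip}

We again use penalties, but now their strength and their mesh depend on the
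depth. Let $A=\{0\le u+v\le4R,\ |u-v|\le m\}$, which has area $4Rm$. Let $r_0$
be a large absolute constant. By a \emph{cell} we mean a half-open unit square
of the lattice ${\mathbb Z}^2$ that lies in $A$ and whose lower left vertex has
$u+v=r\ge r_0$. We call $r$ its index. There are $O(m)$ cells of each index, and
the rest of $A$ is covered by $O(m+R)$ unit squares.

Divide each cell of index $r$ into $r^{20}$ small squares of side $r^{-10}$. Let
$\Pi$ be the set of their lower left vertices. For a point $z$ in a cell, write
$r_z$ for the index of that cell. Put
\[
H(x)=\sum_{z\in\Pi}V(r_z^4x_z+r_z^2),\qquad\|y\|=\sum_{z\in\Pi}r_z^4|y_z|,
\qquad\widehat N_z=\frac{N_z}{\sqrt{2e^{u+v}}}.
\]
The field $\widehat N$ is centered and has the covariance of $X$. If $x\ge0$ on
$\Pi$, then $H(x)\le Cm\sum_rr^{20}e^{-r^2}\le Cm$. Hence
\begin{equation}\label{s1}
e^{-f_R(m)}\le e^{Cm}Ee^{-H(\widehat N)}.
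\end{equation}

\smallskip\noindent\emph{Step 1: from Poisson to Gaussian.}
Consider a Poisson point at $(e^{u_0},e^{v_0})$. Put $t=u_0+v_0$, and let $y$ be
its contribution to $\widehat N|_\Pi$. The point affects only cells of index
$r>t-2$, and at most $r-t+3$ of each index. So
\[
\|y\|\le\sum_{r\ge r_0,\ r>t-2}(r-t+3)\,r^{24}e^{-r/2}.
\]
For $t\ge0$ this is at most $Ce^{-2t/5}$. For $t<0$ it is at most $(1+|t|)/2$,
provided that $r_0$ is large. Moreover, $y=0$ unless $|u_0-v_0|\le m+4R-t$. The
intensity of the points is $e^t\,du_0\,dv_0$, and these bounds give
\[
I:=\iint\|y\|^3e^{\|y\|}e^t\,du_0\,dv_0\le C(m+R).
\]
Write $\widehat N|_\Pi$ as a sum of $k$ i.i.d. vectors by splitting each Poisson
process into $k$ processes of intensity $1/k$. The relevant points have finite
total intensity and bounded contributions. So in Lemma \ref{lem-lind} we have
$k\chi\to2I$ as $k\to\infty$. Therefore
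\begin{equation}\label{s2}
Ee^{-H(\widehat N)}\le e^{C(m+R)}Ee^{-H(X)}.
\end{equation}

\smallskip\noindent\emph{Step 2: from penalties to constraints.}
For a cell $Q$ of index $r$, let $\Omega_Q=\{X\ge-2r^{-2}\on Q\cap\Pi\}$. Then
$e^{-H(X)}\le\prod_Q(\one_{\Omega_Q}+e^{-r^2})$. Expand the product. Each
$\Omega_Q$ has probability at least $c$. So by positive correlation, restoring
an omitted constraint costs at most a factor $C$. As
$\prod_Q(1+Ce^{-r^2})\le e^{Cm}$, we get
\begin{equation}\label{s3}
Ee^{-H(X)}\le e^{Cm}P(X_z\ge-2r_z^{-2}\ \forall z\in\Pi).
\end{equation}

\smallskip\noindent\emph{Step 3: from the grid to the cells.}
Attach an independent copy $X^q$ of $X$ to each small square $q$. If $z$ lies in
the small square $q$, with side $d$ and lower left vertex $[z]$, set
\[
X'_z=e^{-2d}X_{[z]}+\sqrt{1-e^{-4d}}\;X^q_{(z-[z])/d}.
\]
This field has unit variance. We check that its covariances are at most those of
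$X$. If $z,z'$ lie in different small squares, of sides $d,d'$, then
\[
EX'_zX'_{z'}=e^{-2d-2d'}e^{-|[z]-[z']|/2}\le e^{-|z-z'|/2}.
\]
If they lie in the same small square, then the inequality $1-e^{-x}\ge x/2$ on
$[0,1]$ gives
\[
1-EX'_zX'_{z'}=(1-e^{-4d})(1-e^{-|z-z'|/(2d)})\ge|z-z'|/2\ge1-e^{-|z-z'|/2}.
\]

Suppose that $X_{[z]}\ge-2r_z^{-2}$ and that $X^q\ge-r_z^3/2$ on $[0,1]^2$. Then
$X'_z\ge-3r_z^{-2}$. By Borell's inequality the condition on $X^q$ fails with
probability at most $e^{-cr_z^6}$. It thus holds for all $q$ with probability at
least $e^{-Cm}$. Slepian's lemma now yields
\begin{equation}\label{s4}
P(X_z\ge-2r_z^{-2}\ \forall z\in\Pi)\le
e^{Cm}P(X_z\ge-3r_z^{-2}\text{ on all cells}).
\end{equation}

The sum of $r^{-2}$ over all cells is $O(m)$. By Lemma \ref{lem-basic}b) and
\eqref{subadd}, the last probability is at most $e^{C(m+R)-G(A)}$. By Lemma
\ref{lem-basic}a), $G(A)\ge4\kappa Rm$. Combining this with
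\eqref{s1}--\eqref{s4} proves the proposition.\qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

Put $b_n=(-\log P_n-2\kappa L^2)/L$, where $L=\log n$. We must show that $b_n$
has a finite limit. By Theorem \ref{reduce},
\begin{equation}\label{bn}
b_n=4f_R(L)/L-16\kappa R-4\alpha+O(R^2/L)
\end{equation}
for every admissible $R$. By Proposition \ref{strip}, the sequence $b_n$ is
bounded below.

Let $L_0=\log n_0$ be large, and suppose that $L_0^{6/5}\le L\le L_0^2$. The
value $R=4(\log L_0)^2$ is admissible for both $n_0$ and $n$. By \eqref{fsub},
\[
\frac{f_R(L)}L\le\Bigl(\frac1{L_0}+\frac1L\Bigr)f_R(L_0)
\le\frac{f_R(L_0)}{L_0}+CRL_0^{-1/5}.
\]
So \eqref{bn} gives
\begin{equation}\label{step}
b_n\le b_{n_0}+L_0^{-1/10}.
\end{equation}

Now let $n$ be any integer with $L\ge L_0^2$. We can write $L=L_0^{\lambda^k}$
with $\lambda\in[1.3,1.9]$ and $k$ a positive integer. Apply \eqref{step} to
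consecutive terms of the sequence $n_j=\lceil\exp(L_0^{\lambda^j})\rceil$,
$0\le j\le k$. The errors sum to $O(L_0^{-1/10})$, so
\[
\limsup_{n\to\infty}b_n\le b_{n_0}+CL_0^{-1/10}.
\]
In particular, $b_n$ is bounded above. Letting $n_0\to\infty$ along a
subsequence that attains the lower limit shows that $b_n$ converges. Its limit
is the constant $b$.\qed

\end{document}
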